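\documentclass[prd,aps,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\proof}{\noindent {\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On causality violation by free fall on a Kerr-Newman-de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed timelike curves pass through every event of the block that contains the
ring singularity of a Kerr-de Sitter spacetime. We ask whether a freely falling
particle or a light ray can violate causality in this way. First, we prove that
there is no closed causal geodesic, for any mass, rotation, charge and
cosmological constant $\Lambda\ge0$. The special case of zero charge and
$\Lambda=0$ settles the problem of closed timelike geodesics in the extreme and
fast Kerr spacetimes, left open by Sanzeni and Mosani. Second, for
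$\Lambda a^2\le1$ we prove that no causal geodesic passes twice through the same
event, even with different velocities. This range contains the whole Kerr-Newman
family and every Kerr-Newman-de Sitter black hole. Third, we show that some bound
on $\Lambda a^2$ is necessary: whenever $\Lambda a^2\ge6000$, there is a mass for
which the Kerr-de Sitter spacetime contains self-intersecting timelike and null
geodesics.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine to what extent the causality violations of the
Kerr-Newman-de Sitter family can be realized by geodesics. Carter \cite{Car1}
showed that in a Kerr-Newman spacetime the block containing the ring singularity
is vicious, i.e.\ any two of its events are joined by a future directed timelike
curve. Zannias \cite{Zan} proved the same for Kerr-de Sitter, and showed that all
the other blocks are stably causal. These results locate the closed timelike
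curves, but do not tell whether an observer must accelerate in order to follow one.

For the Kerr metric, part of the answer is known. For $a<m$, Sanzeni proved that
null geodesics are neither closed nor contained in a compact set \cite{San1}, and
that timelike geodesics are not closed \cite{San2}. Sanzeni and Mosani \cite{SM}
excluded closed null geodesics for $a\ge m$, and stated the timelike case as an
open problem. Caponio, Sanzeni and Suhr \cite{CSS} showed that charged particles
do have closed orbits in Kerr-Newman. We know of no corresponding result for
geodesics when the charge or $\Lambda$ is nonzero. Moreover, the cited theorems
concern geodesics that return to an event with their initial direction of motion.
An observer who returns with any other velocity also violates causality.

We prove three propositions. Proposition \ref{P1} excludes closed causal
geodesics, and causal geodesics imprisoned in a compact set, for all parameters
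with $\Lambda\ge0$. Proposition \ref{P2} excludes all self-intersections of causal
geodesics when $\Lambda a^2\le1$. This appears to be new even for a slowly rotating
Kerr black hole. Proposition \ref{P3} constructs self-intersecting causal
geodesics when $\Lambda a^2$ is large. Thus free fall is never periodic, but for
large $\Lambda a^2$ it can bring an observer back to an event of their own past.

The proofs start from a point at which the Boyer-Lindquist time $t$ fails to
increase. One such point restricts the constants of motion enough for a single
convex function to control both the radial and the polar motion. As in the Kerr
case \cite{Neil,San1,San2}, the only remaining candidates for closed geodesics
have constant negative $r$ and stay away from the equatorial plane. In
\cite{San1,San2} they are treated by evaluating the change of $t$ over a polar
oscillation. We instead add to $t$ a correction of virial type and obtain a
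strictly increasing function. For self-intersections, we show that a geodesic loop
must turn backwards around the axis by at least $2\pi$, and then that no geodesic
can do so if $\Lambda a^2\le1$.

The paper is organized as follows. Section II introduces the spacetimes and their
geodesic equations, and section III analyzes the geodesics along which $t$ fails
to increase. Sections IV, V and VI contain the three propositions. We end with
some open problems, and an Appendix collects the elementary inequalities that we use.

\section{Some properties of the Kerr-Newman-de Sitter spacetimes}

Throughout, $m>0$, $a>0$, the charge $e$ is any real number, and
$\lambda=\Lambda/3\ge0$. We write
$$
y=a\cos\vartheta,\qquad u=r^2,\qquad v=y^2,\qquad \rho^2=u+v,\qquad
I=1+\lambda a^2,\qquad \hat\Delta=1+\lambda v .
$$
In Boyer-Lindquist coordinates the metric is \cite{Car2}
\begin{equation}
g=-\frac{\Delta}{I^2\rho^2}\,[dt-a\sin^2\vartheta\,d\varphi]^2
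+\frac{\hat\Delta\sin^2\vartheta}{I^2\rho^2}\,[a\,dt-(r^2+a^2)d\varphi]^2
+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\hat\Delta}d\vartheta^2 ,
\end{equation}
where $t$ is real, $\varphi$ has period $2\pi$, and
\begin{equation}
\Delta=\Delta_0(r^2)+b(r),\qquad \Delta_0(u)=(u+a^2)(1-\lambda u),\qquad
b(r)=e^2-2mr .
\end{equation}
We also set $Y(v)=\Delta_0(-v)=(a^2-v)\hat\Delta$. A \emph{block} is the region
in which $r$ ranges over a maximal open interval with $\Delta\ne0$. The axis is
included and the ring $\rho=0$ is removed.

The coordinates $t_*,\varphi_*$ defined by $dt_*=dt+I(r^2+a^2)dr/\Delta$ and
$d\varphi_*=d\varphi+Ia\,dr/\Delta$ extend $g$ to all real $r$. We call the result
the \emph{ingoing extension}. In it, each root of $\Delta$ is a null hypersurface,
a horizon, whose null geodesic generators are the orbits of
$$
V=(r^2+a^2)\partial_t+a\,\partial_\varphi .
$$
Along a generator, $t_*$ is strictly monotone and unbounded in both directions. A
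future directed causal geodesic that meets a horizon is either a generator or
crosses it transversally in the direction fixed by the time orientation. It
therefore crosses each horizon at most once. The outgoing extension is isometric
to the ingoing one.

Larger extensions are obtained by gluing these two along blocks
\cite{Car1,Neil,Zan,Bor}. Identifications in the Carter-Penrose diagram can create
closed curves of a purely topological nature, and as in \cite{Zan} we leave them
aside. Precisely, by a \emph{Kerr-Newman-de Sitter spacetime} we mean a disjoint
union of blocks, horizons and possibly spacelike bifurcation spheres, glued so
that a causal geodesic never returns to a piece that it has left. The ingoing
extension has this property. So do the usual diagrams without identifications,
since every passage from one piece to another leads upwards in the diagram.

\begin{definition}
A causal geodesic $\gamma$ has a \emph{loop} if $\gamma(\tau_1)=\gamma(\tau_2)$
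for some $\tau_1<\tau_2$. It is \emph{closed} if in addition $\dot\gamma(\tau_2)$
is a positive multiple of $\dot\gamma(\tau_1)$. It is \emph{imprisoned} if a
future or past inextendible half of it lies in a compact set.
\end{definition}

A loop lies in a single piece. This piece is not a horizon or a bifurcation
sphere. Nor is it a block with $\Delta<0$, where $\nabla r$ is timelike. Hence
\emph{every loop lies in a block with $\Delta>0$}.

Let $\gamma(\tau)$ be an affinely parametrized causal geodesic in such a block.
Its constants of motion are
$$
\mu=-g(\dot\gamma,\dot\gamma)\ge0,\qquad E=-I\,g(\dot\gamma,\partial_t),\qquad
J=a^2E-aI\,g(\dot\gamma,\partial_\varphi),
$$
and Carter's constant $K$. Put
$$
P(u)=J+Eu,\qquad N(u)=K+\mu u,\qquad D=P(-v),\qquad n=N(-v).
$$
A prime will denote the derivative with respect to the Mino parameter $s$
\cite{Mino}, defined by $d\tau=\rho^2ds$. Other derivatives are denoted by
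subscripts. Carter's separated equations \cite{Car1,Car2} (see also \cite{SZ}) are
\begin{align}
r'^2&=R(r):=P^2-\Delta N, & r''&=\tfrac12R_r, \label{eqr}\\
y'^2&=\Theta(v):=Yn-D^2, & y''&=y\,\Theta_v, \label{eqy}\\
\frac{t'}{I}&=\frac{(u+a^2)P}{\Delta}-\frac{D}{\hat\Delta}, &
\frac{\varphi'}{aI}&=\frac P\Delta-\frac DY . \label{eqt}
\end{align}
All but the last remain valid on the axis. Since $V$ is timelike in the block,
$P=-I\,g(\dot\gamma,V)$ never vanishes. We orient $\gamma$ so that $P>0$.

\section{On the geodesics along which $t$ fails to increase}

Call a causal geodesic in a block with $\Delta>0$ \emph{critical} if $t'\le0$ at
one of its points.

\begin{lemma}\label{L1}
Suppose $t'\le0$ at a point $p$ of $\gamma$. Then $D>0$ and $b>0$ at $p$, and
$$
E>0,\qquad 0<J\le a^2E,\qquad c:=EK-\mu J>0 .
$$
Moreover $J<a^2E$, unless $t'=r'=y'=0$ at $p$.
\end{lemma}

\proof All quantities are evaluated at $p$. By (\ref{eqt}), $D>0$, and then
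(\ref{eqy}) gives $Y>0$ and $n>0$. The hypothesis and equations (\ref{eqr}),
(\ref{eqy}) give
\begin{equation}\label{two}
(u+a^2)\frac P\Delta\le(a^2-v)\frac DY,\qquad\qquad
\frac{P^2}{\Delta}\ge N\ge n\ge\frac{D^2}{Y}.
\end{equation}
Dividing the first inequality by the second, we get $(u+a^2)/P\le(a^2-v)/D$, that is
$$
0\le(a^2-v)P-(u+a^2)D=(a^2E-J)\rho^2 .
$$
Equality requires equality throughout (\ref{two}), and hence $t'=r'=y'=0$.

Since $a^2-v<u+a^2$, it also follows that $E\rho^2=P-D>0$, and so $J=D+Ev>0$. The
first inequality in (\ref{two}) now yields
$\Delta\ge(u+a^2)\hat\Delta P/D>u+a^2\ge\Delta_0$, so $b>0$. Finally
$N/P\le P/\Delta<D/Y\le n/D$, and therefore $c\rho^2=Pn-DN>0$. \qed

From now on the affine parameter of a critical geodesic is scaled so that $E=1$.
We write $J=k^2$ with $0<k\le a$. Then
$$
P=u+k^2,\qquad D=k^2-v,\qquad N=c+\mu P,\qquad n=c+\mu D,\qquad K>0 .
$$
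For $u\ge-k^2$ define
$$
G(u)=\frac{P(u)^2}{N(u)}-\Delta_0(u),\qquad\text{so that}\qquad
G_{uu}=\frac{2c^2}{N^3}+2\lambda>0 .
$$
This strictly convex function governs both motions:
\begin{equation}\label{both}
R(r)=N(r^2)\,h(r),\quad h(r):=G(r^2)-b(r);\qquad\quad
\Theta(v)=-n\,G(-v)\quad(v\le k^2).
\end{equation}
Since $G(-k^2)=-Y(k^2)\le0$, there is a smallest $v_0\in[0,k^2]$ with
$G(-v_0)\le0$. Put $y_0=\sqrt{v_0}$. By (\ref{both}), $v\ge v_0$ along $\gamma$.
Since $D>0$ at $p$, we have $v_0<k^2$. If $v_0>0$, then $G(-v_0)=0<G(0)$ and
$\gamma$ never meets the equatorial plane.

Strict convexity gives $G_u(u)(u+v_0)-G(u)>-G(-v_0)\ge0$ for $u>-v_0$. Thus
\begin{equation}\label{mono}
\frac{d}{du}\,\frac{G(u)}{u+v_0}>0\qquad(u>-v_0).
\end{equation}
Now let $\sigma=\pm1$, and suppose that $h(\sigma x_1)\ge0$ for some $x_1>0$. The
function $b(\sigma x)/x$ is non-increasing for $x>0$. So for $x\ge x_1$,
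$$
b(\sigma x)\le\frac{x}{x_1}\,b(\sigma x_1)\le\frac{x}{x_1}\,G(x_1^2)
\le\frac{x}{x_1}\,\frac{x_1^2+v_0}{x^2+v_0}\,G(x^2),
$$
which is to say
\begin{equation}\label{key}
h(\sigma x)\ge G(x^2)\,\frac{(x-x_1)(x-v_0/x_1)}{x^2+v_0}\qquad(x\ge x_1).
\end{equation}

\begin{lemma}\label{L2}
A critical geodesic satisfies one of the following alternatives.

(a) $r$ is constant and $r^2<v_0$.

(b) The part of $\gamma$ with $|r|>y_0$ consists of at most two arcs. On each of
them $r$ is strictly monotone and $|r|$ has a positive lower bound. If $\gamma$
is defined for all real $s$, then $r$ is unbounded.
\end{lemma}

\proof By (\ref{eqr}), a simple zero of $h$ is a turning point, while a geodesic
that meets a multiple zero has constant $r$. If $r$ tends to a finite limit as
$s\to\pm\infty$, the limit is a multiple zero.

Suppose first that $v_0=0$, so that $G(0)\le0$. At the point $p$ of Lemma
\ref{L1} we have $G(r^2)\ge b>0$. Hence $r(p)=\sigma\bar x$ with $\bar x>0$ and
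$\sigma=\pm1$. On $(0,\bar x]$ the function $b(\sigma x)/x^2$ is positive, has
derivative $-(e^2+b)/x^3<0$, and tends to $+\infty$ as $x\to0$. By (\ref{mono}),
$h(\sigma x)/x^2$ then has positive derivative on $(0,\bar x]$ and tends to
$-\infty$ as $x\to 0$. It has exactly one zero $x_0$ there, and this zero is
simple. For $x>\bar x$ we have $G(x^2)>0$ by (\ref{mono}), and so
$h(\sigma x)>0$ by (\ref{key}). Thus $\gamma$ stays in $\sigma r\ge x_0$, has at
most one turning point, and has no multiple zero to approach. This gives (b).

Suppose next that $v_0>0$. As $G(-v_0)<G(0)$, we have $G_u>0$ for $u\ge0$.
Consequently $h_{rr}=2G_u+4r^2G_{uu}>0$ for all $r$, and $h_r=2rG_u+2m>0$ for
$r\ge0$. For $x\ge y_0$, the function $(e^2+2mx)/(x^2+v_0)$ is non-increasing, so
$h(-x)/(x^2+v_0)$ has positive derivative by (\ref{mono}). Hence $h_r<0$ at every
zero of $h$ with $r\le-y_0$. A multiple zero must therefore lie in $(-y_0,0)$,
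and if $r$ is constant we obtain (a).

If $r$ is not constant, the convexity of $h$ allows at most one turning point. If
this is a minimum of $r$, then $h_r>0$ there, so $r>-y_0$ along $\gamma$. If it is
a maximum, then $h_r<0$ there, so $r<0$ along $\gamma$. In these two cases, and
also when $r$ is monotone, there are at most two arcs with $|r|>y_0$. Finally,
suppose $r$ were bounded for all real $s$. It would tend to a multiple zero of
$h$ at both ends. A multiple zero of a strictly convex function is its only zero.
So $r$ would be strictly monotone with equal limits at $\pm\infty$, which is
absurd. \qed

\section{On closed and imprisoned causal geodesics}

Alternative (a) is dealt with by the following monotone quantity.

\begin{lemma}\label{L3}
Along a critical geodesic of type (a), the function
$$
\Psi=\frac{2P}{I}\,t+\frac{\rho^2\,y'}{y\,\hat\Delta}
\qquad\text{satisfies}\qquad
\Psi'\ge\rho^2\,[K+\mu(2r^2+a^2)]\ge Kv_0>0 .
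$$
\end{lemma}

\proof Here $u$ and $P$ are constant, $P^2=\Delta N$, and $v\ge v_0>u$. By
(\ref{eqy}) and (\ref{eqt}),
$$
\hat\Delta\Psi'=2(u+a^2)\hat\Delta N-2PD+\rho^2\Theta_v
+\Theta\Big[2-\frac{\rho^2}{v}-\frac{2\lambda\rho^2}{\hat\Delta}\Big].
$$
Substitute $\Theta_v=nY_v-\mu Y+2D$ and $N=n+\mu\rho^2$, and use
$$
-2PD+2\rho^2D=-2D^2=2\Theta-2Yn .
$$
The coefficient of $n$ is $2(u+a^2)\hat\Delta-2Y+\rho^2Y_v=\rho^2(2\hat\Delta+Y_v)=I\rho^2$.
The coefficient of $\mu\rho^2$ is $2(u+a^2)\hat\Delta-Y=\hat\Delta(2u+a^2+v)$.
We obtain the identity
\begin{equation}\label{virial}
\hat\Delta\Psi'=I\rho^2n+\mu\rho^2\hat\Delta\,(2u+a^2+v)
+\Theta\Big[4-\frac{\rho^2}{v}-\frac{2\lambda\rho^2}{\hat\Delta}\Big].
\end{equation}
Since $u<v$, we have $4\ge2\rho^2/v$. Also $1/v\ge\lambda/\hat\Delta$. So the
bracket in (\ref{virial}) is at least $-\lambda\rho^2/\hat\Delta$. Because
$0\le\Theta\le Yn$, the last term is at least $-\lambda\rho^2(a^2-v)n$. Using
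$I-\lambda(a^2-v)=\hat\Delta$, we conclude that
$$
\Psi'\ge\rho^2\,[n+\mu(2u+a^2+v)]=\rho^2\,[K+\mu(2u+a^2)] .
$$
\qed

\begin{proposition}\label{P1}
For all $m>0$, $a>0$, $e\in\mathbb R$ and $\Lambda\ge0$, no causal geodesic is
imprisoned in the ingoing extension. In particular, no Kerr-Newman-de Sitter
spacetime contains a closed timelike or null geodesic.
\end{proposition}

\proof Suppose a causal geodesic is imprisoned. Parametrize geodesics by the
arclength of an auxiliary Riemannian metric, and let $\Gamma$ be the limit set of
the unit tangents of the imprisoned half. Then $\Gamma$ is a nonempty, compact,
connected set of causal directions, invariant under the geodesic flow.

The imprisoned half eventually stays in the closure of one block, so all the
geodesics of $\Gamma$ lie in that closure. If one of them met a horizon, it could
not cross it, and would be a generator. This is impossible because $t_*$ is
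unbounded along generators. Thus $\Gamma$ lies over a compact subset of one block.

If $\Delta<0$ in this block, we get a contradiction at a maximum of $r$ on
$\Gamma$, because $\nabla r$ is timelike. So $\Delta>0$. Let $\gamma$ be a geodesic
of $\Gamma$ through a point where $t$ is maximal. Then $t'=0$ at that point, and
$\gamma$ is critical. The function $P=-I\,g(\dot\gamma,V)$ is bounded along
$\gamma$ and $V$ is timelike, so $\dot\gamma$ stays in a compact set. Hence
$\gamma$ is defined for all real $s$, with $r$ bounded. By Lemma \ref{L2} it is of
type (a). But $t$, $y'$ and $1/y$ are then bounded along $\gamma$, so $\Psi$ is
bounded, contrary to Lemma \ref{L3}.

A closed causal geodesic of any Kerr-Newman-de Sitter spacetime lies in a block.
It would therefore be imprisoned in the ingoing extension. \qed

\section{On the absence of geodesic loops}

\begin{proposition}\label{P2}
If $0\le\Lambda a^2\le1$, then for all $m>0$ and $e\in\mathbb R$ every timelike or
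null geodesic of a Kerr-Newman-de Sitter spacetime is injective.
\end{proposition}

The hypothesis holds whenever $\Lambda=0$. It also holds for every black hole
with $\Lambda>0$, i.e.\ whenever $\Delta$ has three positive roots counted with
multiplicity.\footnote{Let $\sigma_1,\sigma_2,\sigma_3$ be the elementary symmetric
functions of these roots. The fourth root is $-\sigma_1$. Hence
$(1-\lambda a^2)/\lambda=\sigma_1^2-\sigma_2\ge2\sigma_2$ and
$(a^2+e^2)/\lambda=\sigma_1\sigma_3\le\sigma_2^2/3$. This gives
$1>(1-\lambda a^2)^2\ge12\lambda a^2$, so $\Lambda a^2<1/4$. For $e=0$ see also
\cite{Bor}.}

The proof rests on a bound for the backward rotation of a critical geodesic with
$k<a$. Put $\ell=a^2-k^2>0$. Such a geodesic avoids the axis, since
$\Theta(a^2)=-\ell^2<0$, and so $\varphi$ lifts to a real function along it. We
introduce
\begin{equation}\label{wnu}
w(v)=\frac DY=\frac1I\Big[\frac{1+\lambda k^2}{1+\lambda v}-\frac{\ell}{a^2-v}\Big],
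\qquad\qquad \nu(u)=\frac NP=\mu+\frac{c}{u+k^2}.
\end{equation}
The function $w$ decreases on $[0,a^2)$, and $\nu$ decreases on $(-k^2,\infty)$.
Along $\gamma$ we have $P/\Delta\ge\nu(u)$ by (\ref{eqr}). Set
$$
D_0=k^2-v_0,\qquad P_0=k^2+v_0,\qquad \beta=w(v_0),\qquad
\alpha=\begin{cases}\beta&\text{if }v_0=0,\\ \nu(v_0)&\text{if }v_0>0.\end{cases}
$$
The inequality $G(-v_0)\le0$ says that $\beta\le\nu(-v_0)$, with equality if
$v_0>0$. In both cases, therefore,
\begin{equation}\label{ab}
\alpha\le\nu(v_0),\qquad 0<\alpha\le\beta\le w(0)=k^2/a^2 .
\end{equation}
By (\ref{eqt}),
\begin{equation}\label{split}
-\frac{\varphi'}{aI}=\Big(\alpha-\frac P\Delta\Big)+(w-\alpha).
\end{equation}
The next two lemmas bound the integrals of the two terms.

\begin{lemma}\label{L4}
Over any segment of a critical geodesic with $k<a$,
$$
\int\Big(\alpha-\frac P\Delta\Big)ds\le\frac{\pi\beta}{k}\,\sqrt{\frac{32}{27}}\;\frac{D_0}{P_0}.
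$$
\end{lemma}

\proof The integrand is at most $\alpha-\nu(u)$. By (\ref{ab}) this is
non-positive where $|r|\le y_0$. So by Lemma \ref{L2} only two arcs can
contribute. Fix one of them, put $x=|r|$, and let $x_1$ be the infimum of $x$ on
the arc. Then $x_1>0$, $x_1\ge y_0$, and (\ref{key}) applies.

Consider a point of the arc with $\nu(u)<\alpha$, and put
$\delta=1-\nu(u)/\beta>0$. We need three facts. First,
$\beta\Delta_0\le k^2(u+a^2)/a^2\le P$, and so $NG=P^2-N\Delta_0\ge P^2\delta$.
With (\ref{both}), (\ref{key}) and $v_0/x_1\le y_0$, this gives
$$
R\ge P^2\delta\,\frac{(x-x_1)(x-y_0)}{u+v_0}.
$$
Second, $\beta\le\nu(-v_0)$ and $N(u)\ge N(-v_0)$ give
$$
\delta\le1-\frac{D_0}{P}=\frac{u+v_0}{P}.
$$
Third,
$$
\alpha-\nu=\beta\delta\,\frac{D_0}{P_0}\,\frac{u-v_0}{u+v_0}.
$$
This is trivial if $v_0=0$. If $v_0>0$, it follows from
$\alpha-\nu=c(u-v_0)/(P_0P)$ and $\beta-\nu=c(u+v_0)/(D_0P)$.

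Combining the three facts, we find
$$
\frac{\alpha-\nu}{\sqrt R}\le\beta\,\frac{D_0}{P_0}\,
\frac{(x+y_0)\sqrt{x-y_0}}{P^{3/2}\sqrt{x-x_1}}
\le\beta\,\frac{D_0}{P_0}\,\sqrt{\frac{32}{27}}\;
\frac{x^{3/2}}{(x^2+k^2)^{3/2}\sqrt{x-x_1}} ,
$$
because $(1+z)^2(1-z)\le32/27$ for $0\le z\le1$. On the arc, $ds=|dx|/\sqrt R$. By
inequality (\ref{A3}) of the Appendix, the integral of the last factor over
$x>x_1$ is at most $\pi/(2k)$. Adding the two arcs proves the lemma. \qed

\begin{lemma}\label{L5}
Assume $\lambda a^2\le1$. Over any segment of a critical geodesic with $k<a$,
$$
\int(w-\alpha)\,ds\le\frac{\pi\beta}{k}\;\frac{2ky_0}{P_0}.
$$
\end{lemma}

\proof If $v_0=0$, then $w\le\beta=\alpha$ and there is nothing to prove. Let
$v_0>0$. Then
\begin{equation}\label{diff}
\beta-\mu=\frac{c}{D_0},\qquad\qquad \beta-\alpha=(\beta-\mu)\,\frac{2v_0}{P_0}.
\end{equation}
We show that $v$ is periodic and that $w-\alpha$ has non-positive mean. We then
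bound its positive part over one period.

\emph{Step 1: periodicity.} For $v_0\le v\le k^2$ we have $Y\ge D/\beta$ and
$n-\beta D=c(v-v_0)/D_0$. Hence
\begin{equation}\label{Tlow}
\Theta\ge\frac{D}{\beta}(n-\beta D)=\frac{c\,(k^2-v)(v-v_0)}{\beta D_0}
\qquad(v_0\le v\le k^2).
\end{equation}
Moreover $\Theta(v_0)=0$, $\Theta(k^2)=cY(k^2)>0$ and $\Theta(a^2)<0$. So $\Theta$
has a zero $v_1\in(k^2,a^2)$, and
$$
\Theta=A(v)(v-v_0)(v_1-v),
$$
where $A$ is affine with slope $-\lambda\mu\le0$. Since $\Theta(a^2)<0$, we have
$A(a^2)>0$, and so $A>0$ for $v\le a^2$. Thus $v$ oscillates periodically between
$v_0$ and $v_1$, with $ds=|dv|/(2\sqrt{v\Theta})$.

At both turning points $D^2=Yn$ with $n>0$. Both $n$ and $Y$ are non-increasing in
$v$, the latter because $Y_v=\lambda a^2-1-2\lambda v\le0$. It follows that
$v_1-k^2\le k^2-v_0$, i.e.
\begin{equation}\label{mid}
2k^2\ge v_0+v_1 .
\end{equation}

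\emph{Step 2: the mean.} Let $\langle\cdot\rangle$ be the mean over one period in
$s$. Let $\langle\cdot\rangle_0$ be the mean with respect to the probability
measure $dv/(\pi\sqrt{(v-v_0)(v_1-v)})$. From (\ref{wnu}) and (\ref{A1}),
$$
I\langle w\rangle_0=X_1-X_2,\qquad
X_1=\frac{1+\lambda k^2}{\sqrt{(1+\lambda v_0)(1+\lambda v_1)}},\qquad
X_2=\frac{\ell}{\sqrt{(a^2-v_0)(a^2-v_1)}}.
$$
Evaluating $\Theta$ at the zeros $v=a^2$ and $v=-1/\lambda$ of $Y$ gives
$X_2^2=A(a^2)$ and $X_1^2=A(-1/\lambda)$. Hence $X_1^2-X_2^2=\mu I$. This also
holds for $\lambda=0$, where $X_1=1$ and $A=1-\mu$. By (\ref{mid}), $X_1\ge1$, so
$$
\langle w\rangle_0=\frac{\mu}{X_1+X_2}\le\mu .
$$
The functions $\beta-w\ge0$ and $A^{-1/2}$ are both non-decreasing in $v$. Apply
Chebyshev's inequality (\ref{A2}) to them, with the probability measure
proportional to $v^{-1/2}$ times that of $\langle\cdot\rangle_0$. We obtain
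$$
\langle\beta-w\rangle
=\frac{\langle(\beta-w)v^{-1/2}A^{-1/2}\rangle_0}{\langle v^{-1/2}A^{-1/2}\rangle_0}
\ge\frac{\langle(\beta-w)v^{-1/2}\rangle_0}{\langle v^{-1/2}\rangle_0}
\ge(\beta-\mu)\Big(\frac{v_0}{v_1}\Big)^{1/4}.
$$
In the last step we used $v^{-1/2}\ge v_1^{-1/2}$ in the numerator, and
$\langle v^{-1/2}\rangle_0\le\langle v^{-1}\rangle_0^{1/2}=(v_0v_1)^{-1/4}$ in the
denominator.

On the other hand, (\ref{mid}) and the inequality of arithmetic and geometric
means give $P_0\ge(3v_0+v_1)/2\ge2v_0^{3/4}v_1^{1/4}$. So by (\ref{diff}),
$\beta-\alpha\le(\beta-\mu)(v_0/v_1)^{1/4}$. We conclude that
$\langle w\rangle\le\alpha$.

\emph{Step 3: the remainder.} By Step 2, complete periods contribute
non-positively. So the integral over any segment is at most the integral of the
positive part of $w-\alpha$ over one period. This positive part is at most
$\beta-\alpha$, and it vanishes for $v\ge k^2$. By (\ref{Tlow}), the parameter
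length spent in $v<k^2$ during one period is
$$
\int_{v_0}^{k^2}\frac{dv}{\sqrt{v\Theta}}\le\frac{\pi}{y_0}\sqrt{\frac{\beta D_0}{c}} .
$$
Multiplying by $\beta-\alpha=2cv_0/(D_0P_0)$ and using $c/D_0\le\beta$, we obtain
the bound $2\pi\beta y_0/P_0$. \qed

\noindent{\bf Proof of Proposition \ref{P2}.} Suppose that $\gamma$ has a loop,
parametrized by $[s_1,s_2]$. It lies in a block with $\Delta>0$. The derivatives
$t',r',y'$ do not all vanish identically on the loop. Otherwise $\gamma$ would be
an orbit of $\partial_\varphi$ and hence closed, contrary to Proposition \ref{P1}.

Since $t(s_1)=t(s_2)$, either $t'<0$ somewhere on the loop or $t'$ vanishes
identically on it. In both cases there is a point with $t'\le0$ and
$(t',r',y')\neq0$. By Lemma \ref{L1}, $\gamma$ is critical with $k<a$. Equations
(\ref{eqr})--(\ref{eqt}) give
$$
\frac{t'}{I}-\frac{\ell\,\varphi'}{aI}=\frac{P^2}{\Delta}-\frac{D^2}{Y}
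=\mu\rho^2+\frac{r'^2}{\Delta}+\frac{y'^2}{Y}\ge0 .
$$
The right-hand side does not vanish identically on the loop. If it did, $r$ and
$y$ would be constant, so $t'$ would be constant and therefore zero, which we have
excluded. Integrating, we find $\varphi(s_2)<\varphi(s_1)$. As the two endpoints
are the same event,
\begin{equation}\label{wind}
\varphi(s_1)-\varphi(s_2)\ge2\pi .
\end{equation}

Now integrate (\ref{split}) and apply Lemmas \ref{L4} and \ref{L5}. We have
$D_0^2+(2ky_0)^2=P_0^2$, and $a\beta/k\le k/a<1$ by (\ref{ab}). The
Cauchy-Schwarz inequality therefore gives
$$
\varphi(s_1)-\varphi(s_2)\le\pi I\,\frac{a\beta}{k}
\left[\sqrt{\frac{32}{27}}\;\frac{D_0}{P_0}+\frac{2ky_0}{P_0}\right]
<\pi I\sqrt{\frac{59}{27}} .
$$
For $\Lambda a^2\le1$ we have $I\le4/3$, so $59I^2/27\le944/243<4$. This
contradicts (\ref{wind}). \qed

\section{On the existence of geodesic loops for large $\Lambda a^2$}

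The factor $I$ in the last estimate suggests that loops may appear when
$\Lambda a^2$ is large. We now show that they do.

\begin{proposition}\label{P3}
Let $e=0$ and $\Lambda a^2\ge6000$. There is a mass $m>0$ for which the block
containing the ring singularity contains a null geodesic with a loop and a
timelike geodesic with a loop.
\end{proposition}

\proof Choose units with $a=1$, so that $\lambda\ge2000$. We work at $r=-x<0$, where
$$
\Delta=-\lambda x^4+(1-\lambda)x^2+2mx+1 .
$$
By Descartes' rule of signs, $\Delta$ has exactly one positive zero $x_h$, and it
is simple. The region $0<x<x_h$ lies in the block of the ring.

Take $E=1$, $J=k^2$ and $K=k^4$, with $0<k\le1$. Then $\Theta(0)=0$, so $y\equiv0$
solves (\ref{eqy}). For these equatorial geodesics with $\mu=0$,
\begin{align}
R&=x\,[(1+\lambda k^4)x^3+(2k^2-k^4+\lambda k^4)x-2mk^4],\label{Req}\\
\frac{\Delta\,t'}{I}&=(1+x^2)P-k^2\Delta=x\,[(1+\lambda k^2)\,x(1+x^2)-2mk^2].\label{teq}
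\end{align}
Each bracket increases with $x>0$ and has a single, simple, positive zero. Call
these zeros $x_0$ and $x_c$ respectively. Both expressions are positive at $x_h$,
so $x_0,x_c<x_h$. At $x_0$ we have $\Delta=P^2/k^4$, and hence
$$
t'=I\,k^2(k^2-1)\,x_0^2/P .
$$
Thus $x_0<x_c$ for $k<1$, and $x_0=x_c$ for $k=1$.

Start the geodesic at $x=x_0$, $t=\varphi=0$ when $s=0$. Then $x$ is an even
function of $s$, while $t$ and $\varphi$ are odd. Let $k<1$. For $s>0$, the time
$t$ decreases until $x=x_c$. It then increases, and tends to $+\infty$ as
$x\to x_h$. So there is a unique $s_*>0$ with $t(s_*)=0$, and $t'(s_*)>0$. The
events at $\pm s_*$ have the same $t$, $r$ and $\vartheta$, and their azimuths
differ by
$$
\Phi(k)=2\varphi(s_*)=2I\int_0^{s_*}\Big(\frac P\Delta-k^2\Big)ds .
$$
By the implicit function theorem, $\Phi$ is continuous on $(0,1)$. For $k=1$ we
have $t(s)>0$ for all small $s>0$. Hence $s_*\to0$ and $\Phi\to0$ as $k\to1$.

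Now define $k_0>0$ and the mass by
$$
8\lambda k_0^4+8k_0^2+k_0^4=1,\qquad\qquad m=5\,(\lambda+k_0^{-2}).
$$
Then $k_0^4<1/16000$, so $k_0^2<1/126$. For $k=k_0$, substitution in (\ref{Req})
and (\ref{teq}) gives $x_0=1$ and $x_c=2$. The condition $t(s_*)=0$ reads
$\int_0^{s_*}(1+x^2)(P/\Delta)\,ds=k_0^2s_*$. Since $x\ge1$, this implies
$\int_0^{s_*}(P/\Delta)\,ds\le k_0^2s_*/2$, and so $\Phi(k_0)\le-Ik_0^2s_*$. Also
$\sqrt R\le P\le(1+k_0^2)x^2$. Therefore
$$
s_*\ge\int_1^2\frac{dx}{\sqrt R}\ge\frac{1}{2(1+k_0^2)},\qquad\qquad
Ik_0^2>\lambda k_0^2=\frac1{8k_0^2}-1-\frac{k_0^2}{8}>14 .
$$
It follows that $\Phi(k_0)<-7/(1+k_0^2)<-2\pi$. Choose $k_1\in(k_0,1)$ with
$\Phi(k_1)>-2\pi$. For some $k$ between $k_0$ and $k_1$ we have $\Phi(k)=-2\pi$.
The corresponding null geodesic satisfies $\gamma(-s_*)=\gamma(s_*)$.

Finally, $x_0$ is a simple zero of $R$ and $s_*$ is a simple zero of $t$. So for
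all sufficiently small $\mu>0$ they persist for every $k$ in the compact interval
$[k_0,k_1]$, and they depend continuously on $(k,\mu)$. The strict inequalities at
$k_0$ and $k_1$ also persist. The equation $\Phi=-2\pi$ then has a solution with
$\mu>0$, which is a timelike geodesic with a loop. \qed

The same continuity argument shows that these loops survive small changes of $m$,
$a$, $\Lambda$ and $e$. They return with the opposite radial velocity, in
agreement with Proposition \ref{P1}.

\section{Discussion}

By \cite{Zan}, closed timelike curves pass through every event of the block that
contains the ring of a Kerr-de Sitter spacetime. Proposition \ref{P1} shows that
none of them is a closed geodesic. Its case $\Lambda=e=0$ recovers the theorems of
\cite{San1,San2,SM} quoted in the Introduction, and answers the question of
\cite{SM}. Its case $e\neq0$ shows that the closed orbits of \cite{CSS} have no
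counterpart for neutral particles.

Proposition \ref{P2} shows that, in any black hole of the family, an observer must
accelerate in order to return to an event of their own history. It does not say
that $t$ increases along geodesics, and so it is compatible with the reversals of
coordinate time studied by de Felice and Calvani \cite{dFC}.

The spacetimes of Proposition \ref{P3} describe a naked ring between two
cosmological horizons. It was observed in \cite{Zan} that such horizons shield the
asymptotic regions from causality violation. Between the horizons, however, a
large $\Lambda$ makes possible a violation by free fall that no Kerr-Newman
spacetime admits.

Two problems remain open. The constants $1$ and $6000$ are not optimal, and we
have not determined the value of $\Lambda a^2$ at which geodesic loops first
appear. Also, our arguments do not cover $\Lambda<0$, where $G$ need not be convex.

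\section{Appendix}

We record here the three elementary facts used in section V. If $f$ is affine and
positive on $[v_0,v_1]$, then
\begin{equation}\label{A1}
\frac1\pi\int_{v_0}^{v_1}\frac{dv}{f(v)\sqrt{(v-v_0)(v_1-v)}}=\frac1{\sqrt{f(v_0)f(v_1)}}.
\end{equation}
If $f_1,f_2$ are bounded and non-decreasing on an interval, and $\omega$ is a
probability measure on it, then Chebyshev's inequality states that
\begin{equation}\label{A2}
\int f_1f_2\,d\omega\ge\int f_1\,d\omega\int f_2\,d\omega .
\end{equation}
It follows by integrating $(f_1(v)-f_1(\tilde v))(f_2(v)-f_2(\tilde v))\ge0$ in
both variables.

Finally, for $k>0$ and $x_1>0$,
\begin{equation}\label{A3}
\int_{x_1}^\infty\frac{x^{3/2}\,dx}{(x^2+k^2)^{3/2}\sqrt{x-x_1}}\le\frac{\pi}{2k}.
\end{equation}
To see this, put $z^2=x^2-x_1^2$ and $q^2=x_1^2+k^2$. The integral becomes
$\int_0^\infty\sqrt{x(x+x_1)}\,(z^2+q^2)^{-3/2}dz$. Using $x+x_1\le2x$ and the
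Cauchy-Schwarz inequality, it is at most
$$
\sqrt2\left(\int_0^\infty\frac{dz}{z^2+q^2}\right)^{1/2}
\left(\int_0^\infty\frac{z^2+x_1^2}{(z^2+q^2)^2}\,dz\right)^{1/2}
=\frac\pi2\,\frac{\sqrt{q^2+x_1^2}}{q^2}.
$$
Since $k^2(q^2+x_1^2)=q^4-x_1^4\le q^4$, this proves (\ref{A3}).

\end{document}
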